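\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bnd}{\operatorname{bnd}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Conj}{\operatorname{Conj}}

\begin{document}
\title{Generic Stationary Measures\\ without Hyperfiniteness or Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Fix a countably infinite group $G$ with a generating probability
  measure $\mu$, and a perfect Polish space $Z$. Bowen, Hartman and
  Tamuz proved, for $\mu$ of finite entropy, that a generic
  $\mu$-stationary measure on $Z^G$ is an ergodic, essentially free
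  extension of the Poisson boundary, and that it is conjugate to the
  boundary whenever the latter is essentially free.

  We give a short, elementary proof of their theorem, which also removes
  the entropy assumption. The main step is an explicit formula that
  approximates any stationary measure by factors of the product of the
  Poisson boundary and a Bernoulli shift.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorem that concerns us describes the \emph{generic} behavior of
\emph{stationary measures}. We first recall its context.

\subsection{Genericity}

A property of points in a Polish space is \emph{generic} if it holds on a
dense $G_\delta$ set. For invariant measures on the shift space
$\{0,1\}^G$, what is generic depends on the group: Glasner and
Weiss~\cite{GW} showed that the ergodic measures are dense exactly when
$G$ does not have property (T). Glasner and King~\cite{GK} showed how to
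pass between generic invariant measures and generic measure preserving
actions.

\subsection{Stationarity}

Throughout, $G$ is a countably infinite group and $\mu$ is a
\emph{generating} probability measure on it, meaning that every element
of $G$ is a product of elements of the support of $\mu$. A probability
measure $\nu$ on a $G$-space is \emph{stationary} if
$\sum_g\mu(g)\,g\nu=\nu$, where $g\nu$ denotes the push-forward. The
basic example is Furstenberg's Poisson boundary
$\Pi(G,\mu)$~\cite{Fur}; see \S\ref{sec:poisson}.

Bowen, Hartman and Tamuz~\cite{BHT} found that the Glasner--Weiss
dichotomy disappears for stationary measures, and that the generic
behavior is instead governed by $\Pi(G,\mu)$.

\subsection{Main results}

Given a nonempty Polish space $Z$, let $G$ act on $Z^G$ by
$(gy)(h)=y(g^{-1}h)$. We write $\cP_\mu(Z^G)$ for the space of stationary
Borel probability measures on $Z^G$, with the weak* topology.

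\begin{thm}[Generic stationary measures]\label{thm:main}
  For every generating $\mu$ and every perfect Polish space $Z$, the
  following hold.
  \begin{enumerate}
  \item The measures $\nu$ for which $(Z^G,\nu)$ is an ergodic,
    essentially free extension of $\Pi(G,\mu)$ form a dense $G_\delta$
    subset of $\cP_\mu(Z^G)$.
  \item If $G$ acts essentially freely on $\Pi(G,\mu)$, then the measures
    $\nu$ for which $(Z^G,\nu)$ is measurably conjugate to $\Pi(G,\mu)$
    form a dense $G_\delta$ subset of $\cP_\mu(Z^G)$.
  \end{enumerate}
\end{thm}

For $\mu$ of finite entropy, the genericity of these two properties
is~\cite[Theorem 1.1]{BHT}. The proof there is the only one we know of.
We keep its plan, which is to treat the $G_\delta$ property and density
separately, and its idea of obtaining density by painting the cells of an
equivariant partition of $G$. Each of its three main components is
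replaced by a direct argument.

\subsubsection{Density}

In~\cite{BHT} the partition comes from Zimmer's theorem that the boundary
action is amenable~\cite{Zim}, together with the Connes--Feldman--Weiss
theorem~\cite{CFW}. The cells are then painted tower by tower, while
keeping track of Radon--Nikodym derivatives.

We invoke neither theorem, and build no towers. Each element of $G$
receives an independent sample of the measure $\theta$ that is to be
approximated. Each site chooses a root, distributed as the position of
the random walk conditioned on its boundary point, and copies its symbol
from the sample held by that root. The stationarity of $\theta$ then says
that the copied sample has law exactly $\theta$.

The tools for this construction are known, and we prove each in the form
that we need. The almost equivariance of conditioned walks
(Lemma~\ref{lem:weights}) is a concrete form of Zimmer's theorem, and
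belongs to the theory of zero-two laws; see Derriennic~\cite{Der} and
Kaimanovich~\cite{Kai05}. The coupling of the roots
(Lemma~\ref{lem:race}) and its proof are from Angel and
Spinka~\cite[\S2.2]{AS}, who trace related ideas to Broder,
Kleinberg--Tardos and Li--El Gamal. Elek and Tim\'ar~\cite[\S2]{ET} use a
similar choice of roots to turn almost invariant measures into
partitions. To dispose of the auxiliary randomness
(Proposition~\ref{prop:remove}) we use the second moment argument of
Ab\'ert and Weiss~\cite{AW}; for measure preserving actions this
proposition is due to Tucker-Drob~\cite[Corollary 1.6]{TD}.

\subsubsection{The $G_\delta$ property}

In~\cite{BHT} the boundary is recognized through the semicontinuity of
Furstenberg entropy, the entropy criterion of Kaimanovich and
Vershik~\cite{KV}, and a space of invariant measures of a skew product.
This is the source of the finite entropy assumption. We instead take the
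canonical joining of $\nu$ with the boundary, as in Furstenberg and
Glasner~\cite{FG}, and ask how well each coordinate can be predicted from
the other.

\subsubsection{General alphabets}

In~\cite{BHT} the theorem is proved for the Cantor set, and is carried
over to other $Z$ by a stationary version of the Glasner--King
correspondence. Our arguments apply to $Z$ directly, so spaces of actions
do not appear. The results of~\cite{BHT} on those spaces are not treated
here.

\section{Definitions and preliminaries}

\subsection{Stationary spaces}

A \emph{stationary space} $(X,\eta)$ is a standard Borel space with a
Borel $G$-action and a stationary probability measure. We write $e$ for
the identity of $G$ and $\eta(f)$ for $\int f\,d\eta$. Iterating the
definition of stationarity gives
\begin{equation}\label{eq:mn}
  \sum_{g}m_n(g)\,g\eta=\eta,
  \qquad\text{where}\qquad
  m_n=\frac1n\sum_{i=0}^{n-1}\mu^{*i}.
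\end{equation}
Each $g$ has $m_n(g)>0$ for some $n$, so all the measures $g\eta$ are
equivalent.

A \emph{factor map} $(X,\eta)\to(X',\eta')$ is a Borel map that is
equivariant almost everywhere and pushes $\eta$ to $\eta'$. If there is
one, $X$ is an \emph{extension} of $X'$. If there is one that is
injective on a conull set, the two spaces are \emph{measurably
conjugate}; the inverse is automatically Borel, by the Lusin--Souslin
theorem. The space $X$ is \emph{ergodic} if its invariant Borel sets are
null or conull, and \emph{essentially free} if almost every point has
trivial stabilizer.

We denote by $(\Omega,\kappa)$ the Bernoulli shift $[0,1]^G$ with the
product of Lebesgue measures. It is measure preserving, essentially free
and, since $G$ is infinite, ergodic. A product $X\times\Omega$ always
carries the diagonal action and the stationary measure
$\eta\times\kappa$.

If $G$ acts by homeomorphisms on a Polish space $Y$, the weak* topology
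on its set $\cP_\mu(Y)$ of stationary measures is generated by the maps
$\nu\mapsto\nu(f)$, for $f$ in the space $C_b(Y)$ of bounded continuous
real functions. This topology is Polish. When $Y=Z^G$ it suffices to use
those $f$ that depend on finitely many coordinates. See~\cite{Kec} for
standard facts about Polish spaces.

\subsection{The Poisson boundary}\label{sec:poisson}

Let $\bP_g$ be the law of the random walk $w=(w_0,w_1,\ldots)$ with
$w_0=g$ and with independent increments $w_i^{-1}w_{i+1}$ of law $\mu$.
The time shift $S(w)=(w_1,w_2,\ldots)$ preserves the $\sigma$-finite
measure $\bM=\sum_g\bP_g$. The Poisson boundary $\Pi(G,\mu)=(B,\beta)$ is
the space of ergodic components of $S$. That is, there is a
$G$-equivariant, $S$-invariant map $\bnd$ from paths to $B$, with
$\bnd_*\bP_g=g\beta$, such that every $S$-invariant element of
$L^\infty(\bM)$ has the form $\phi\circ\bnd$.

Besides this definition we need two classical facts, both consequences of
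the martingale convergence theorem (see~\cite{Fur}, \cite[\S1]{Kai00}
and~\cite[\S2]{BS}).
\begin{itemize}
\item[(B1)] If $\phi\in L^\infty(\beta)$ and $g\beta(\phi)=0$ for all
  $g\in G$, then $\phi=0$.
\item[(B2)] For every stationary space $(Y,\nu)$ there is a measurable
  family $(\nu_b)_{b\in B}$ of probability measures on $Y$ such that
  $\nu_{gb}=g\nu_b$ almost everywhere and $\nu=\int\nu_b\,d\beta(b)$.
\end{itemize}
The first holds because $\phi(\bnd(w))=\lim_i w_i\beta(\phi)$ almost
surely. For the second, embed $Y$ equivariantly as a Borel subset of
$[0,1]^G$, and take $\nu_{\bnd(w)}=\lim_i w_i\nu$ there.

Any family as in (B2) satisfies
\begin{equation}\label{eq:transform}
  \int\nu_b(f)\,d(g\beta)(b)=\int\nu_{gb}(f)\,d\beta(b)=g\nu(f)
\end{equation}
for all $g\in G$ and bounded Borel $f$. By (B1) this determines
$\nu_b(f)$ almost everywhere, so the family is unique up to null sets.

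\section{$G_\delta$ sets of stationary measures}

In this section $Y$ is a Polish space with a continuous $G$-action.

\begin{thm}\label{thm:gdelta}
  Each of the following properties of $(Y,\nu)$ defines a $G_\delta$
  subset of $\cP_\mu(Y)$:
  \begin{enumerate}
  \item it is essentially free;
  \item it is ergodic;
  \item it is an extension of $(B,\beta)$;
  \item it is measurably conjugate to $(B,\beta)$.
  \end{enumerate}
\end{thm}

In all four cases we use the same observation: the zero set of a
nonnegative upper semicontinuous function is a $G_\delta$. This applies
in particular to an infimum of nonnegative continuous functions.

\subsection{Free and ergodic measures}

The first two cases are standard.

\begin{proof}[Proof of Theorem~\ref{thm:gdelta}, (1) and (2)]
  Essential freeness is the vanishing of $\nu(\{y:gy=y\})$ for all
  $g\ne e$, and the measure of a closed set is upper semicontinuous in
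  $\nu$.

  For ergodicity, let $Qf=\sum_g\mu(g)\,f\circ g$ and
  $A_n=\frac1n\sum_{i<n}Q^i$. The operator $Q$ preserves $C_b(Y)$. By
  stationarity it is a contraction of $L^2(\nu)$, and
  \[
    \sum_g\mu(g)\|f\circ g-f\|^2=2\langle f-Qf,f\rangle .
  \]
  Its fixed vectors are therefore the $G$-invariant functions. By the
  mean ergodic theorem, $A_nf$ converges to the orthogonal projection
  $\bar f$ of $f$ onto these. Each $A_nf$ also has projection $\bar f$,
  so
  \[
    \|\bar f-\nu(f)\|_{L^2(\nu)}=\inf_n\|A_nf-\nu(f)\|_{L^2(\nu)} .
  \]
  For $f\in C_b(Y)$ the right side is an infimum of continuous functions
  of $\nu$. Fix a countable subset of $C_b(Y)$ that is dense in every
  $L^2(\nu)$; for example, embed $Y$ in the Hilbert cube and take the
  rational polynomials in the coordinates. Then $\nu$ is ergodic if and
  only if the infimum vanishes for every $f$ in this subset.
\end{proof}

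\subsection{The joining with the boundary}

To $\nu\in\cP_\mu(Y)$ we associate the measure
\[
  \lambda_\nu=\int\delta_b\times\nu_b\,d\beta(b)
\]
on $B\times Y$. Its marginals are $\beta$ and $\nu$.

\begin{lem}\label{lem:joining}
  \begin{enumerate}
  \item For $\phi\in L^1(\beta)$ and $f\in C_b(Y)$, the integral
    $\int\phi(b)f(y)\,d\lambda_\nu$ is a continuous function of $\nu$.
  \item A Borel map $\pi\colon Y\to B$ is a factor map
    $(Y,\nu)\to(B,\beta)$ if and only if $b=\pi(y)$ for
    $\lambda_\nu$-almost every $(b,y)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) If $\phi=d(g\beta)/d\beta$ then the integral is $g\nu(f)$,
  by~\eqref{eq:transform}, and so is continuous. By (B1) and the
  Hahn--Banach theorem, such $\phi$ span a dense subspace of
  $L^1(\beta)$. The general case follows, because the integral is bounded
  by $\|\phi\|_1\|f\|_\infty$ uniformly in $\nu$.

  (2) If $\pi$ is a factor map, then the families $(\pi_*\nu_b)$ and
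  $(\delta_b)$ both satisfy (B2) for the space $(B,\beta)$. By uniqueness
  they agree, which says that $b=\pi(y)$ almost everywhere. Conversely,
  this identity implies $\pi_*\nu=\beta$. It also holds almost everywhere
  for $g\lambda_\nu=\int\delta_b\times\nu_b\,d(g\beta)(b)$, a measure
  equivalent to $\lambda_\nu$. Hence $\pi(gy)=gb=g\pi(y)$ almost
  everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gdelta}, (3) and (4)]
  Identify $B$ with a Borel subset of $[0,1]$, and let $d$ be a bounded
  compatible metric on $Y$. Put
  \[
    D_1(\nu)=\inf_{f}\int\bigl(f(y)-b\bigr)^2\,d\lambda_\nu,
    \qquad
    D_2(\nu)=\inf_{\psi}\int d\bigl(\psi(b),y\bigr)\,d\lambda_\nu,
  \]
  where $f$ ranges over $C_b(Y)$ and $\psi$ over the Borel maps $B\to Y$
  with finite range. Each integrand is a finite sum of products as in
  Lemma~\ref{lem:joining}(1). So $D_1$ and $D_2$ are infima of continuous
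  functions.

  Since $C_b(Y)$ is dense in $L^2(\nu)$, we have $D_1(\nu)=0$ if and only
  if $b=\pi(y)$ almost everywhere for some Borel map $\pi$. By
  Lemma~\ref{lem:joining}(2), this is property (3).

  Likewise, $D_2(\nu)=0$ if and only if $y=\psi(b)$ almost everywhere for
  some Borel map $\psi$. Indeed, every Borel map into $Y$ is a pointwise
  limit of Borel maps with finite range; and if $D_2(\nu)=0$ then
  $\psi_n(b)\to y$ almost everywhere for some sequence $\psi_n$. Given
  that $b=\pi(y)$, such a $\psi$ exists exactly when $\pi$ is injective
  on a conull set. So property (4) is equivalent to
  $D_1(\nu)=D_2(\nu)=0$.
\end{proof}

\section{Dense sets of factors and conjugates}

Fix a nonempty Polish space $Z$. For a stationary space $(X,\eta)$, let
$\Fact(X)$ and $\Conj(X)$ be the sets of $\nu\in\cP_\mu(Z^G)$ for which
$(Z^G,\nu)$ is, respectively, a factor of $X$ and measurably conjugate to
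$X$. A Borel map $f\colon X\to Z$ defines an everywhere equivariant map
\[
  \hat f\colon X\to Z^G,\qquad \hat f(x)(g)=f(g^{-1}x),
\]
and $\Fact(X)$ consists of the measures $\hat f_*\eta$. Since the action
preserves null sets, bounded convergence shows that
\begin{equation}\label{eq:continuity}
  f_n\to f\ \text{ almost everywhere}
  \quad\Longrightarrow\quad
  (\hat f_n)_*\eta\to\hat f_*\eta .
\end{equation}

Our goal in this section is the next theorem. For compact $Z$ it
is~\cite[Theorem 4.1]{BHT}.

\begin{thm}\label{thm:dense}
  If the stationary space $(X,\eta)$ is an essentially free extension of
  $(B,\beta)$, then $\Fact(X)$ is dense in $\cP_\mu(Z^G)$.
\end{thm}

We first record the consequence that we need. When $Z$ is the Cantor set
it is~\cite[Theorem 4.2]{BHT}, which is proved by a similar perturbation.

\begin{cor}\label{cor:conj}
  If moreover $Z$ is perfect, then $\Conj(X)$ is dense in
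  $\cP_\mu(Z^G)$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:dense} and~\eqref{eq:continuity}, it is enough to
  approximate $\hat f_*\eta$ when $f$ takes finitely many values
  $z_1,\ldots,z_l$. Choose disjoint open balls of radius less than $1/n$
  around these points. Each ball contains a Cantor set, so there is a
  Borel injection of $f^{-1}(z_i)$ into the $i$-th ball. Together these
  form a Borel injection $f_n\colon X\to Z$. Then $\hat f_n$ is
  injective, so $(\hat f_n)_*\eta\in\Conj(X)$, and $f_n\to f$. Now
  apply~\eqref{eq:continuity} again.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:dense}}

For every boundary point $b$ we attach to each site $h\in G$ a
probability vector on $G$, in such a way that the vectors of any two
given sites are usually close (\S\ref{sec:weights}). Each site draws a
root from its vector. The draws are coupled so that close vectors tend to
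give the same root (\S\ref{sec:roots}). Copying symbols from the roots
shows that $\Fact(B\times\Omega)$ is dense (\S\ref{sec:copy}). Lastly, an
essentially free space can imitate the randomness of $\Omega$
(\S\ref{sec:end}).

\subsection{Almost equivariant weights from the random walk}
\label{sec:weights}

For $n\ge1$, $h\in G$ and $b\in B$ let
\[
  p_n^{h,b}(g)=m_n(h^{-1}g)\,\frac{d(g\beta)}{d(h\beta)}(b).
\]
One may think of this as the position, at a uniformly random time in
$\{0,\ldots,n-1\}$, of the walk started at $h$ and conditioned to have
boundary point $b$. By~\eqref{eq:mn} we have
$\sum_g m_n(h^{-1}g)\,g\beta=h\beta$, so $p_n^{h,b}$ is a probability
vector for almost every $b$. Translating the Radon--Nikodym derivative by
$k\in G$ gives
\begin{equation}\label{eq:equivariant}
  p_n^{kh,kb}(kg)=p_n^{h,b}(g)\qquad\text{for almost every }b.
\end{equation}

\begin{lem}\label{lem:weights}
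  For every $h\in G$,
  \[
    \lim_{n\to\infty}\int\bigl\|p_n^{h,b}-p_n^{e,b}\bigr\|_1\,d\beta(b)=0.
  \]
\end{lem}

\begin{proof}
  Regard $L^1(\bM)$ as a space of signed measures on paths, on which
  $S_*$ acts as a contraction. Consider its elements
  \[
    \rho=\Bigl(\frac{d\beta}{d(h\beta)}\circ\bnd\Bigr)\bP_h-\bP_e,
    \qquad
    \rho_n=\frac1n\sum_{i<n}S^i_*\rho .
  \]
  Note that $\bnd_*\rho=\beta-\beta=0$. A function in $L^\infty(\bM)$
  that annihilates all differences $\sigma-S_*\sigma$, with
  $\sigma\in L^1(\bM)$, is $S$-invariant. It is thus a function of
  $\bnd$, and so annihilates $\rho$. By the Hahn--Banach theorem, for
  every $\epsilon>0$ there is a $\sigma$ with
  $\|\rho-(\sigma-S_*\sigma)\|<\epsilon$. Telescoping gives
  $\|\rho_n\|\le\epsilon+2\|\sigma\|/n$. Hence $\|\rho_n\|\to0$.

  By the Markov property, the law of $(w_i,\bnd(w))$ under $\bP_h$ is
  $\sum_g\mu^{*i}(h^{-1}g)\,\delta_g\times g\beta$, and similarly under
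  $\bP_e$. So the image of $\rho_n$ under $w\mapsto(w_0,\bnd(w))$ has
  density $p_n^{h,b}(g)-p_n^{e,b}(g)$ with respect to the product of
  counting measure and $\beta$. The integral in the statement is the norm
  of this image, which is at most $\|\rho_n\|$.
\end{proof}

\subsection{Choosing roots}\label{sec:roots}

Let $(t_g)_{g\in G}$ be independent exponential random variables of mean
one. For a probability vector $p$ on $G$, let $r(p)$ be the element $g$
that minimizes $t_g/p(g)$, where $t_g/0=\infty$.

\begin{lem}[see~{\cite[\S2.2]{AS}}]\label{lem:race}
  For any probability vectors $p$ and $q$ on $G$, the minimizers almost
  surely exist and are unique, and
  $\Pr[r(p)\ne r(q)]\le\|p-q\|_1$.
\end{lem}

\begin{proof}
  If $(a_k)_{k\in G}$ are nonnegative numbers with $a_g=1$, then
  \[
    \Pr[t_k>a_kt_g\text{ for all }k\ne g]
    =\int_0^\infty e^{-s\sum_ka_k}\,ds=\frac1{\sum_ka_k}.
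  \]
  Taking $a_k=p(k)/p(g)$ shows that each $g$ in the support of $p$ is the
  unique minimizer with probability $p(g)$. These probabilities sum to
  one, which proves the first claim.

  Let $\delta=\frac12\|p-q\|_1$, so that $\max(p,q)$ and $\min(p,q)$ have
  total masses $1+\delta$ and $1-\delta$. For $g$ in both supports, take
  \[
    a_k=\max\Bigl(\frac{p(k)}{p(g)},\frac{q(k)}{q(g)}\Bigr)
    \le\frac{\max(p(k),q(k))}{\min(p(g),q(g))}.
  \]
  This gives $\Pr[r(p)=r(q)=g]\ge\min(p(g),q(g))/(1+\delta)$. Summing
  over $g$, we get $\Pr[r(p)=r(q)]\ge(1-\delta)/(1+\delta)\ge1-2\delta$.
\end{proof}

\subsection{Copying samples}\label{sec:copy}

\begin{prop}\label{prop:copy}
  $\Fact(B\times\Omega)$ is dense in $\cP_\mu(Z^G)$.
\end{prop}

\begin{proof}
  Let $\theta\in\cP_\mu(Z^G)$. Choose a Borel map
  $[0,1]\to(0,\infty)\times Z^G$ that pushes Lebesgue measure to the
  product of the exponential law and $\theta$, and let $(t_g,\xi_g)$ be
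  the image of $\omega(g)$. On the probability space $B\times\Omega$, the
  boundary point $b$, the clocks $t_g$ and the samples $\xi_g$ are then
  all independent. Define $\Psi_n\colon B\times\Omega\to Z^G$ almost
  everywhere by
  \begin{equation}\label{eq:formula}
    \Psi_n(b,\omega)(h)=\xi_{r_h}(r_h^{-1}h),
    \qquad\text{where}\qquad r_h=r\bigl(p_n^{h,b}\bigr).
  \end{equation}
  Replacing $(b,\omega)$ by $(kb,k\omega)$ moves the pair $(t_g,\xi_g)$
  to the site $kg$. By~\eqref{eq:equivariant}, the new root of $kh$ is
  $kr_h$, and so $\Psi_n(kb,k\omega)(kh)=\Psi_n(b,\omega)(h)$. Thus
  $\Psi_n$ is equivariant, and its law belongs to $\Fact(B\times\Omega)$.

  Compare $\Psi_n$ with the random configuration $\zeta_n=r_e\xi_{r_e}$.
  The root $r_e$ is a function of $b$ and the clocks, and so is
  independent of the samples. Given $b$ it has law $p_n^{e,b}$, as we saw
  in the proof of Lemma~\ref{lem:race}. Its unconditional law is
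  therefore $\int p_n^{e,b}\,d\beta(b)=m_n$. By~\eqref{eq:mn}, the law of
  $\zeta_n$ is
  \[
    \sum_gm_n(g)\,g\theta=\theta .
  \]
  By~\eqref{eq:formula}, $\Psi_n$ and $\zeta_n$ agree at every $h$ with
  $r_h=r_e$. Conditioning on $b$ and applying Lemma~\ref{lem:race}, we
  obtain for every finite $F\subset G$
  \[
    \Pr\bigl[\Psi_n|_F\ne\zeta_n|_F\bigr]
    \le\sum_{h\in F}\int\bigl\|p_n^{h,b}-p_n^{e,b}\bigr\|_1\,d\beta(b).
  \]
  This tends to zero by Lemma~\ref{lem:weights}, so the law of $\Psi_n$
  converges to $\theta$.
\end{proof}

\subsection{Removing the Bernoulli shift}\label{sec:end}

\begin{prop}\label{prop:remove}
  If $(X,\eta)$ is an essentially free stationary space, then
  $\Fact(X\times\Omega)$ is contained in the closure of $\Fact(X)$.
\end{prop}

\begin{proof}
  The measure $\eta$ has no atoms. Indeed, stationarity would force every
  point in the orbit of a heaviest atom to have the same mass, and this
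  orbit is infinite. So for $\eta\times\eta$-almost every $(x,x')$,
  \begin{equation}\label{eq:distinct}
    \text{the points $g^{-1}x$ and $g^{-1}x'$, for $g\in G$, are all
    distinct.}
  \end{equation}

  Let $\theta=\hat f_*(\eta\times\kappa)$, where
  $f\colon X\times\Omega\to Z$ is Borel. The Borel sets that depend only
  on $x$ and on finitely many coordinates of $\omega$ form a generating
  algebra. Hence $f$ is an almost everywhere limit of finite-range maps
  with level sets in this algebra. By~\eqref{eq:continuity} we may assume
  that $f$ is such a map.

  Fix a Borel injection $\iota\colon X\to[0,1]$, and color each point $x$
  by $c_n(x)=\lfloor n\iota(x)\rfloor$. Any two distinct points have
  different colors for all large $n$. Let $u_0,u_1,\ldots$ be independent
  and uniform in $[0,1]$, and define
  \[
    \omega_n\colon X\to\Omega,\qquad \omega_n(x)(g)=u_{c_n(g^{-1}x)} .
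  \]
  For every value of $u=(u_i)$, the map $x\mapsto\hat f(x,\omega_n(x))$
  is equivariant. It therefore pushes $\eta$ to a measure
  $\nu_n\in\Fact(X)$, which depends on $u$.

  Let $\phi\in C_b(Z^G)$ depend on finitely many coordinates, and put
  \[
    \Phi=\phi\circ\hat f-\theta(\phi),\qquad
    \bar\Phi(x)=\int\Phi(x,\omega)\,d\kappa(\omega).
  \]
  Then $\eta(\bar\Phi)=0$, and $\Phi(x,\omega)$ depends only on $x$ and
  $\omega|_F$ for some finite $F\subset G$. If $(x,x')$
  satisfies~\eqref{eq:distinct}, then for all large $n$ the $2|F|$
  coordinates of $\omega_n(x)|_F$ and $\omega_n(x')|_F$ are independent
  and uniform. Writing $\bE$ for the expectation over $u$, we then have
  \[
    \bE\bigl[\Phi(x,\omega_n(x))\,\Phi(x',\omega_n(x'))\bigr]
    =\bar\Phi(x)\,\bar\Phi(x').
  \]
  Integrating over $(x,x')$ and using bounded convergence gives
  \[
    \lim_{n\to\infty}\bE\bigl[(\nu_n(\phi)-\theta(\phi))^2\bigr]
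    =\eta(\bar\Phi)^2=0 .
  \]
  A basic neighborhood of $\theta$ is defined by finitely many such
  $\phi$. So it contains $\nu_n$ with probability tending to one, and in
  particular it meets $\Fact(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
  Since $B$ is a factor of $X$, Proposition~\ref{prop:remove} gives
  \[
    \Fact(B\times\Omega)\subseteq\Fact(X\times\Omega)
    \subseteq\overline{\Fact(X)} .
  \]
  The first of these sets is dense by Proposition~\ref{prop:copy}.
\end{proof}

\section{Proof of the main theorem}

It remains to exhibit one ergodic space to which
Corollary~\ref{cor:conj} applies. The following lemma is a known
consequence of the weak mixing of the Poisson boundary~\cite{AL}, and has
a short direct proof.

\begin{lem}\label{lem:ergodic}
  $B\times\Omega$ is an ergodic, essentially free extension of $B$.
\end{lem}

\begin{proof}
  The product projects onto $B$, and is essentially free because $\Omega$
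  is. Let $A\subseteq B\times\Omega$ be an invariant Borel set, with
  sections $A^\omega\subseteq B$, and let $v(\omega)=\beta(A^\omega)$.
  Invariance gives $v(g^{-1}\omega)=g\beta(A^\omega)$, and so
  $v=\sum_g\mu(g)\,v\circ g^{-1}$. The functions $v\circ g^{-1}$ all have
  the same norm in $L^2(\kappa)$. By strict convexity $v$ is invariant,
  and hence almost everywhere equal to a constant $c$, which is the
  measure of $A$. Thus for almost every $\omega$ we have
  $g\beta(A^\omega)=c$ for all $g$. By (B1), the indicator of $A^\omega$
  equals $c$ almost everywhere, so $c\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Both sets are $G_\delta$ by Theorem~\ref{thm:gdelta}. By
  Lemma~\ref{lem:ergodic} the first contains $\Conj(B\times\Omega)$,
  which is dense by Corollary~\ref{cor:conj}. The second is $\Conj(B)$,
  which is dense by the same corollary when $B$ is essentially free.
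\end{proof}

\end{document}
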